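# Cutting a cylinder: a short proof that coarse assembly is an equivalence in finite asymptotic dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunke and Engel proved that the coarse assembly map of a strong coarse homology theory is an equivalence on spaces of weakly finite asymptotic dimension. We prove this directly from the four axioms of a coarse homology theory, by cutting the cylinder $X\times\mathbb N$ into boxes. Strongness is not needed. The same argument gives their theorems on finite decomposition complexity and on scaleable complexes, with no additional hypotheses on the homology theory.

## 1. Introduction

Let $E$ be a coarse homology theory with values in a cocomplete stable ∞-category, and let $X$ be a bornological coarse space. Bunke and Engel [BE1] constructed a coarse assembly map
$$\mu_{E,X}\colon E\mathcal O^\infty\mathbf P(X)\longrightarrow \Sigma E(X).$$
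They assume that $E$ is *strong*, meaning that it vanishes on weakly flasque spaces. Their formula for the map, recalled in §4, makes sense for every $E$. We prove their main isomorphism theorem [BE1, Theorem 1.3 = Theorem 10.4] in the following form.

**Theorem 1.** *Suppose that $X_U$ has finite asymptotic dimension for a cofinal set of entourages $U$. Then $\mu_{E,X}$ is an equivalence for every coarse homology theory $E$.*

We do not assume bounded geometry, and any compatible bornology is allowed.

### Previous proofs

The model for Theorem 1 is Yu's theorem on the coarse Baum–Connes conjecture [Y], reproved by Wright [Wr]. The proof in [BE1] rests on [BE2, Theorem 5.59], which axiomatizes Wright's argument. One forms a telescope of nerves of covers and gives it a hybrid coarse structure. One then needs:

- a decomposition theorem and a homotopy theorem for hybrid structures [BE2, 5.22, 5.26];
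- an induction over skeleta [BE2, 5.57];
- a flasqueness theorem for the telescope [BE2, 5.55].

The simplest later argument I know is Bunke's [B]. It avoids the last item and keeps the others. It applies to a homotopical generalization of finite asymptotic dimension, which we do not treat. However, it requires weak transfers and yields only a phantom equivalence, so it does not recover the theorem of [BE1].

### What is new

Our proof uses none of the items above, and no transfers or motives. They are replaced by one elementary statement, Proposition 3: a coarse homology theory vanishes on a metric space if, at every scale, it vanishes on suitable cut-up versions of that space. The only flasque space in its proof is $X\times\mathbb N$.

The proof of Theorem 1 occupies §§3–4. Section 4 verifies from the definitions everything we need about the assembly map. No result of [BE1] or [BE2] is assumed.

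In §5 we obtain the other two isomorphism theorems of [BE1], in stronger form.

**Theorem 2.** *The map $\mu_{E,X}$ is an equivalence for every coarse homology theory $E$ in each of the following cases.*

*(a) $X_U$ has weak finite decomposition complexity for a cofinal set of entourages $U$.*

*(b) $X$ is a finite-dimensional simplicial complex, with its spherical path metric $\delta$ and the bornology generated by balls, and there is a morphism $s\colon X\to X$ with two properties. It is coarsely homotopic to the identity, and for all $r,\varepsilon>0$ there is $k$ such that $\delta(x,y)\le r$ implies $\delta(s^kx,s^ky)<\varepsilon$.*

Part (a) was known for finite decomposition complexity when $E$ is weakly additive, has weak transfers and has a compactly generated target; see [BEKW] and [BE1, Theorem 1.4].

Part (b) contains [BE1, Theorem 1.5], which follows Higson and Roe [HR]. That theorem also assumes strongness, additivity, transfers, a complete target, bounded geometry and equicontinuous contractibility.

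### Credit for ideas

Using coarser and coarser covers along a ray is Wright's idea. Decompositions that improve along a sequence, considered modulo initial segments, appear in [RTY, BEKW, B]. Willett [Wi] proved a vanishing theorem for $C^*$-algebra $K$-theory similar in spirit to Proposition 3. The slowed-down swindle in §4 is a device of controlled topology; compare [BFJR, Proposition 5.5]. Lemmas 4 and 6 are standard, and we include their proofs.

## 2. Conventions

We use the definitions of [BE2]. A *space* is a set with a coarse structure and a bornology such that $U[B]$ is bounded whenever $U$ is an entourage and $B$ is bounded. Morphisms are proper controlled maps. Subsets carry the induced structures.

The space $X_U$ is $X$ with the coarse structure generated by $U$. The structures of $X\otimes X'$ are generated by products of entourages and products of bounded sets. Subsets of $\mathbb R$, including $\mathbb N=\{0,1,\dots\}$, carry their metric structures.

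A *big family* in $X$ is a directed family $\mathcal Y=(Y_i)$ of subsets such that every thickening $U[Y_i]$ lies in some $Y_j$. For a functor $E$ and a subset $A\subseteq X$, put
$$E(\mathcal Y)=\operatorname*{colim}_iE(Y_i),\qquad E(A,\mathcal Y)=\operatorname{cofib}\big(E(A\cap\mathcal Y)\to E(A)\big).$$

A space is *flasque* if it has an endomorphism $f$ such that:

- $f$ is close to the identity;
- $\bigcup_k(f^k\times f^k)(U)$ is an entourage for every entourage $U$;
- every bounded set misses the image of some $f^k$.

A *coarse homology theory* is a functor $E$ from spaces to a cocomplete stable ∞-category satisfying four axioms.

- **(A1)** The map $E(\{0,1\}\otimes X)\to E(X)$ is an equivalence. Equivalently, $E$ inverts coarse equivalences.
- **(A2)** If $\mathcal Y$ is big and $Z\cup Y_i=X$ for some $i$, then $E(Z,\mathcal Y)\to E(X,\mathcal Y)$ is an equivalence.
- **(A3)** $E$ vanishes on flasque spaces.
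- **(A4)** The map $\operatorname{colim}_UE(X_U)\to E(X)$ is an equivalence.

By (A2), $E$ sends finite coarsely disjoint unions to sums. By (A4), it sends a directed union of coarse structures on a fixed bornological set to the corresponding colimit.

A space is *discrete* if all its entourages lie in the diagonal $\Delta$. It is *semi-bounded* if it has a largest entourage. A semi-bounded space is coarsely equivalent to a discrete subspace: choose one point in each coarse component.

Metrics may take the value $\infty$. We call a space *metric* if its coarse structure is induced by a metric $d$, with no further condition on the bornology. We write $B(x,r)$ for closed balls and $N_r(A)=\bigcup_{a\in A}B(a,r)$.

Every countably generated coarse structure, such as that of $X_U$, is metric. Indeed, take a cofinal sequence of symmetric entourages $\Delta=V_0\subseteq V_1\subseteq\cdots$ with $V_k\circ V_k\subseteq V_{k+1}$, and put $d(x,y)=\inf\{k:(x,y)\in V_k\}$.

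A space has *asymptotic dimension at most $n$* if for every entourage $V$ it has a uniformly bounded cover of multiplicity at most $n+1$ such that each $V[x]$ lies in a member of the cover.

We use one formal fact about cubical diagrams in a stable ∞-category. The *total cofibre* of a cube is the cofibre of the map from the colimit of the non-terminal vertices to the terminal vertex. It can be computed by taking cofibres in one direction after another, in any order. Hence it vanishes if all edges in one direction are equivalences.

## 3. The cutting principle

We identify a partition of a set with its equivalence relation. For a partition $Q$ of a space $X$, let $X^Q$ denote $X$ *cut along $Q$*. It has the same points and bornology as $X$, and its entourages are those entourages of $X$ that are contained in $Q$. In a metric space, cutting places different classes at infinite distance. Cutting commutes with passing to subspaces.

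Partitions $Q_0,\dots,Q_n$ of a metric space are *$k$-padded* if every ball $B(x,k)$ lies in a single class of some $Q_i$.

**Proposition 3.** *Let $F$ be a coarse homology theory, $X$ a metric space and $n\in\mathbb N$. Suppose that for every $k\in\mathbb N$ there are $k$-padded partitions $Q_{k,0},\dots,Q_{k,n}$ of $X$ such that $F(X^Q)\simeq0$ for every partition $Q$ refining one of them. Then $F(X)\simeq0$.*

*Proof.* Give $W=X\otimes\mathbb N$ the maximum metric, and call the second coordinate the *height*. Let $\mathcal Y$ be the big family of the sets $Y_h=X\times\{0,\dots,h\}$. The shift makes $W$ flasque, and each inclusion $Y_0\subseteq Y_h$ is a coarse equivalence. Thus
$$F(W)\simeq0,\qquad F(\mathcal Y)\simeq F(X).\tag{1}$$

**Step 1: partition $W$ into boxes.** For $e\in\{0,\frac12\}$, partition $\mathbb N$ into the finite intervals
$$I_{e,k}=\{t\in\mathbb N:\lfloor\sqrt t+e\rfloor=k\},\qquad k\in\mathbb N.$$
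Put $J=\{0,\dots,n\}\times\{0,\frac12\}$. For $j=(i,e)\in J$, let $R_j$ be the partition of $W$ into the *boxes* $D\times I_{e,k}$, where $k\in\mathbb N$ and $D$ is a class of $Q_{k,i}$.

Let $A_j$ consist of the points $(x,t)$ whose open ball of radius $\sqrt t/4$ lies in one $R_j$-box. Then
$$W=\bigcup_{j\in J}A_j.\tag{2}$$
Indeed, given $(x,t)$, choose $e$ so that $\sqrt t+e$ has distance at least $\frac14$ from $\mathbb Z$. Let $k$ be such that $t\in I_{e,k}$. If $|t'-t|<\sqrt t/4$, then $|\sqrt{t'}-\sqrt t|<\frac14$, so $t'\in I_{e,k}$. Choose $i$ so that $B(x,k)$ lies in a class of $Q_{k,i}$. Since $k\ge\lfloor\sqrt t\rfloor\ge\sqrt t/4$, we have $(x,t)\in A_{(i,e)}$.

**Step 2: near $A_j$, cutting along $R_j$ changes nothing modulo $\mathcal Y$.** Let $A\subseteq N_r(A_j)$ for some $r$, and let $R$ be any partition of $W$. We claim that
$$F(A^{R\cap R_j},\mathcal Y)\longrightarrow F(A^R,\mathcal Y)\tag{3}$$
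is an equivalence.

Cofinally many $Y\in\mathcal Y$ are unions of $R_j$-boxes. For such a $Y$, let $R_j(Y)=R_j\cup(Y\times Y)$ be the partition obtained by merging these boxes.

Two points of $A$ at distance at most $\rho$ both lie within $r+\rho$ of some $(x,t)\in A_j$. If $\sqrt t/4>r+\rho$, they lie in the same $R_j$-box. Otherwise their heights are at most $16(r+\rho)^2+r+\rho$. Hence every entourage of $A$ lies in some $R_j(Y)$, and (A4) gives
$$F(A^R,\mathcal Y)\simeq\operatorname*{colim}_Y F(A^{R\cap R_j(Y)},\mathcal Y).$$
The morphism $A^{R\cap R_j}\to A^{R\cap R_j(Y)}$ restricts to an isomorphism on $A\setminus Y$. By (A2) it induces an equivalence on $F(-,\mathcal Y)$. This proves the claim.

**Step 3: combine the cuts.** For $S\subseteq J$ put $R_S=\bigcap_{j\in S}R_j$, with $R_\emptyset=W\times W$. For $A\subseteq W$, the spaces $A^{R_S}$ and the identity maps between them form a cube with terminal vertex $A$. Define
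$$T(A)=\operatorname{cofib}\Big(\operatorname*{colim}_{S\ne\emptyset}F(A^{R_S})\to F(A)\Big),\qquad G(A)=T(A,\mathcal Y).$$
Since colimits commute, $G(A)$ is the total cofibre of the cube $S\mapsto F(A^{R_S},\mathcal Y)$. If $A\subseteq N_r(A_j)$, all edges of this cube in direction $j$ are equivalences by (3). So $G(A)\simeq0$ for such $A$.

The functor $G$ satisfies (A2) on subspaces of $W$. This is because it is built by colimits and cofibres from the functors $A\mapsto F(A^{R_S})$ and $A\mapsto F((A\cap Y_h)^{R_S})$, each of which satisfies (A2).

Apply this to the big family $(N_r(A_j))_r$. As $G$ vanishes on all subsets of its members, we get
$$G(A\setminus A_j)\simeq G(A)\quad\text{for every }A\subseteq W.$$
Remove the finitely many sets $A_j$ from $W$ one at a time. By (2) we obtain $G(W)\simeq G(\emptyset)\simeq0$. In other words, $T(\mathcal Y)\to T(W)$ is an equivalence.

**Step 4: conclude.** Let $S\neq\emptyset$. Then $Y_h^{R_S}$ is a finite coarsely disjoint union of spaces $X^Q\otimes I$, where $I$ is a finite interval and $Q$ refines some $Q_{k,i}$. By the hypothesis and (A1), $F(Y_h^{R_S})\simeq0$. Therefore $F(Y_h)\to T(Y_h)$ is an equivalence for all $h$. We obtain a commutative square
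$$\begin{array}{ccc}
F(\mathcal Y)&\longrightarrow&F(W)\\
{\scriptstyle\simeq}\big\downarrow&&\big\downarrow\\
T(\mathcal Y)&\xrightarrow{\ \simeq\ }&T(W).
\end{array}$$
By (1), an equivalence with source $F(X)$ factors through zero. Hence $F(X)\simeq0$. ∎

**Lemma 4.** *A metric space of asymptotic dimension at most $n$ has, for every $k$, $k$-padded partitions $Q_0,\dots,Q_n$ with uniformly bounded classes.*

*Proof.* Take a uniformly bounded cover of multiplicity at most $n+1$ such that each ball of radius $(2n+2)k$ lies in a member. Let $\sigma_m(x)$ be the set of members containing $B(x,mk)$. Then
$$\sigma_0(x)\supseteq\sigma_1(x)\supseteq\dots\supseteq\sigma_{2n+2}(x)\ne\emptyset,\qquad|\sigma_0(x)|\le n+1.$$
Let $Q_i$ be the partition into the fibres of $\sigma_{2i+1}$. Each class lies in a member of the cover.

For each $x$, counting gives an $i\in\{0,\dots,n\}$ with $\sigma_{2i}(x)=\sigma_{2i+2}(x)$. For $y\in B(x,k)$ we have $\sigma_{2i+2}(x)\subseteq\sigma_{2i+1}(y)\subseteq\sigma_{2i}(x)$. So $\sigma_{2i+1}$ is constant on $B(x,k)$. ∎

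**Corollary 5.** *A coarse homology theory that vanishes on discrete spaces vanishes on every metric space of finite asymptotic dimension.*

*Proof.* If $Q$ has uniformly bounded classes, then $X^Q$ is semi-bounded, so the theory vanishes on it. Apply Lemma 4 and Proposition 3. ∎

## 4. The assembly map

### The definition

In this section $U$ ranges over the symmetric entourages containing $\Delta$. These are cofinal.

The Rips complex $P_U(X)$ consists of the finitely supported probability measures $\alpha$ on $X$ with $\operatorname{supp}\alpha\times\operatorname{supp}\alpha\subseteq U$. Its bornology is generated by the sets $P_U(B)$ with $B$ bounded. It carries the spherical path metric $\delta$, where we identify simplices with spherical simplices by $\alpha\mapsto\sqrt\alpha$.

The following two observations let us dispense with $\delta$.

*The metrics $\delta$ and $\ell^1$ define the same uniform structure.* By Cauchy–Schwarz,
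$$\|\alpha-\beta\|_1\le2\|\sqrt\alpha-\sqrt\beta\|_2\le2\delta(\alpha,\beta).\tag{4}$$
Conversely, let $\|\alpha-\beta\|_1=2\varepsilon<2$. The measure $\min(\alpha,\beta)/(1-\varepsilon)$ shares a simplex with each of $\alpha$ and $\beta$, and lies within $\arccos\sqrt{1-\varepsilon}$ of both.

*The metric $\delta$ is bounded on a set of pairs $(\alpha,\beta)$ exactly when all the sets $\operatorname{supp}\alpha\times\operatorname{supp}\beta$ lie in one power $U^m$.* In one direction, subdivide paths into pieces of length less than $1$; by (4), consecutive supports meet. In the other, use that simplices have diameter at most $\pi/2$. In particular, $X_U\to P_U(X)$ is a coarse equivalence.

Let $C_U(X)$ be the set $[0,\infty)\times P_U(X)$ with the product bornology. A set of pairs $((t,\alpha),(t',\alpha'))$ is an entourage of $C_U(X)$ if, on this set,

1. $|t-t'|$ is bounded, and all $\operatorname{supp}\alpha\times\operatorname{supp}\alpha'$ lie in one entourage of $X$;
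2. $|t-t'|+\|\alpha-\alpha'\|_1\to0$ uniformly as $t\to\infty$.

By the two observations, the cone of [BE1, Definition 8.1] is $\mathcal OP_U(X)=C_U(X_U)$.

The object $E\mathcal O^\infty(P_U(X))$ is defined as the cofibre of the map $E(P_U(X))\to E(\mathcal OP_U(X))$ induced by inclusion at $t=0$. The assembly map [BE1, Definitions 5.1 and 9.7] is the colimit over $U$ of the resulting boundary maps. Since $\operatorname{colim}_UE(P_U(X))\simeq E(X)$, it lies in a cofibre sequence
$$E(X)\to F_E(X)\to E\mathcal O^\infty\mathbf P(X)\xrightarrow{\mu_{E,X}}\Sigma E(X),\tag{5}$$
where
$$F_E(X)=\operatorname*{colim}_UE(\mathcal OP_U(X)).$$
These colimits are functorial in $X$, being left Kan extensions along $(X,U)\mapsto X$. By (5), $\mu_{E,X}$ is an equivalence exactly when $F_E(X)\simeq0$.

### The axioms for $F_E$

We first recall coarse homotopy invariance, following [BE2, §4].

**Lemma 6.** *Let $p\colon M\to[0,\infty)$ be a controlled function on a space $M$ that is bounded on bounded sets. Put*
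$$I_pM=\{(y,u)\in M\otimes\mathbb R:0\le u\le p(y)\}.$$
*Then $y\mapsto(y,0)$ and $y\mapsto(y,p(y))$ induce equivalent maps $E(M)\to E(I_pM)$ for every coarse homology theory $E$.*

*Proof.* Let $Z=\{u\le p(y)\}\subseteq M\otimes\mathbb R$, with the big family $\mathcal Z=(Z\cap\{u\le r\})_{r\in\mathbb N}$. The shift $u\mapsto u-1$ makes $Z$ and all members of $\mathcal Z$ flasque. By (A2),
$$E(I_pM,\mathcal Z)\simeq E(Z,\mathcal Z)\simeq0.$$
Each member of $I_pM\cap\mathcal Z$ projects to $M$ by a coarse equivalence. So the projection $I_pM\to M$, which is proper, induces an equivalence. The two given maps are morphisms, and both are sections of this projection. ∎

Thus morphisms that are *coarsely homotopic*, meaning joined by a chain of morphisms on such cylinders, induce equivalent maps. The two-sided cylinders of [BE2] are unions of two of ours.

**Proposition 7.** *For every coarse homology theory $E$, the functor $F_E$ is a coarse homology theory that vanishes on discrete spaces.*

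*Proof.* **Axiom (A4).** The cone $\mathcal OP_U(X)$ depends only on $U$ and the bornology. The set of entourages of $X$ is the directed union of the sets of entourages of the spaces $X_V$. Hence $\operatorname{colim}_VF_E(X_V)\simeq F_E(X)$.

**Axiom (A2).** By cofinality and (A4) for $E$, there are natural equivalences
$$F_E(X)\simeq\operatorname*{colim}_{U\subseteq V}E(C_U(X_V))\simeq\operatorname*{colim}_UE(C_U(X)).$$
For $A\subseteq X$, the space $C_U(A)$, formed with the restriction of $U$, is a subspace of $C_U(X)$. The assignment $A\mapsto C_U(A)$ preserves intersections. By condition 1 it also preserves big families.

Suppose $Z\cup Y_i=X$, and choose $j$ with $U[Y_i]\subseteq Y_j$. A simplex not contained in $Z$ meets $Y_i$, so it is contained in $Y_j$. Hence $C_U(Z)\cup C_U(Y_j)=C_U(X)$. Apply (A2) for $E$ and take the colimit over $U$.

**A homotopy for (A1) and (A3).** Let $f_0=\mathrm{id},f_1,f_2,\dots$ be endomorphisms of a space $X$. Let $U\subseteq U'$ satisfy $(f_a\times f_b)(U)\subseteq U'$ whenever $|a-b|\le1$. For $a\in\mathbb N$ and $0\le\theta<1$, put
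$$f_{a+\theta}\,\alpha=(1-\theta)(f_a)_*\alpha+\theta(f_{a+1})_*\alpha.$$
Define $H\colon\mathcal OP_U(X)\otimes[0,\infty)\to\mathcal OP_{U'}(X)$ by
$$H(t,\alpha,u)=(t,f_{\lambda(t,u)}\,\alpha),\qquad\lambda(t,u)=\log\Big(1+\frac u{1+t}\Big).$$
At $u=0$ this is the inclusion.

The map $H$ is controlled. Both partial derivatives of $\lambda$ are at most $1/(1+t)$ in absolute value. So on any entourage of the source, $|\lambda-\lambda'|$ is bounded and tends to $0$ as $t\to\infty$. Conditions 1 and 2 for the image now follow, respectively, from
$$(f_a\times f_b)(U^m)\subseteq(U')^{m+|a-b|},\qquad\|f_\lambda\alpha-f_{\lambda'}\alpha'\|_1\le\|\alpha-\alpha'\|_1+2|\lambda-\lambda'|.$$

**Axiom (A1).** Let $\pi\colon\tilde X=\{0,1\}\otimes X\to X$ be the projection and $\iota$ the inclusion at $0$. The entourages $\tilde U=(\pi\times\pi)^{-1}(U)$ are cofinal in $\tilde X$.

Form $H$ on $\tilde X$, with both entourages equal to $\tilde U$ and with $f_a=\iota\pi$ for $a\ge1$. Restrict it to the cylinder given by $p(t,\alpha)=2(1+t)$. There it is proper, because it preserves $t$ and $\pi_*\alpha$.

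At the top of this cylinder $\lambda=\log3>1$, so there $H$ is the map induced by $\iota\pi$. By Lemma 6, $\iota\pi$ induces the identity of $E(\mathcal OP_{\tilde U}(\tilde X))$. Also $\pi\iota=\mathrm{id}$. So $\pi$ induces an equivalence for each $U$, and hence in the colimit.

**Axiom (A3).** Let $f$ make $X$ flasque. Consider the entourages $U$ that contain the graph of $f$ and satisfy $(f\times f)(U)\subseteq U$. They are cofinal and closed under squaring. For such a $U$, form $H$ with $f_a=f^a$ and $U'=U^2$.

This time $H$ is proper on its whole domain. Let $B$ be bounded, and choose $m$ with $f^m(X)\cap B=\emptyset$. Suppose $H(t,\alpha,u)\in[0,h]\times P_{U'}(B)$. Then $t\le h$ and $\lambda(t,u)<m$, which bounds $u$. Moreover, $\operatorname{supp}\alpha$ lies in the bounded set $\bigcup_{a<m}(f^a)^{-1}(B)$.

The domain of $H$ is flasque by $u\mapsto u+1$. So $E(\mathcal OP_U(X))\to E(\mathcal OP_{U^2}(X))$ is null. Thus
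$$F_E(X_U)\simeq\operatorname*{colim}_mE(\mathcal OP_{U^{2^m}}(X))$$
is a sequential colimit of null maps, and it vanishes. By (A4), $F_E(X)\simeq0$.

**Discrete spaces.** Here $U=\Delta$ and $P_U(X)=X$. We claim that $(t,x)\mapsto(\sqrt{t^2+1},x)$ makes the cone flasque. This map is proper and close to the identity. Its iterates are given by $g_k(t)=\sqrt{t^2+k}$, so their images eventually miss any bounded set. For $k\ge1$,
$$|g_k(t)-g_k(t')|=|t-t'|\,\frac{t+t'}{g_k(t)+g_k(t')}\le|t-t'|.$$
On a fixed entourage this quantity is bounded, and it is small when $t$ is large. For $t$ in a bounded range it is small when $g_k(t)$ is large. Hence the union of the images of the entourage under all iterates is an entourage. ∎

By (5), this also shows that $\mu_E$ is a transformation of coarse homology theories, whether or not $E$ is strong.

**Proof of Theorem 1.** Each $X_U$ is metric. By Proposition 7 and Corollary 5, $F_E(X_U)\simeq0$ for a cofinal set of $U$. By (A4), $F_E(X)\simeq0$. Now use (5). ∎

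## 5. Proof of Theorem 2

Let $F$ be any coarse homology theory that vanishes on discrete spaces. By Proposition 7 and (5), it suffices to show $F(X)\simeq0$ in each case.

### (a) Decomposition complexity

For pairwise disjoint subsets $Z_a$ of a coarse space $Z$, write $\coprod_aZ_a$ for their union, cut along this partition. The family is *$V$-disjoint* if no pair in $V$ joins two different members.

The space $Z$ *decomposes over* a class $\mathcal V$ of coarse spaces if there is an $n$ with the following property. For every entourage $V\supseteq\Delta$, there are $V$-disjoint families $(Z_{ia})_a$, for $0\le i\le n$, that together cover $Z$ and satisfy $\coprod_aZ_{ia}\in\mathcal V$.

The spaces of *weak finite decomposition complexity* form the smallest class that contains the semi-bounded spaces and is closed under decomposition. Requiring $n=1$ gives finite decomposition complexity. These notions are due to Guentner, Tessera and Yu [GTY]; we phrase them for coarse spaces as in [BEKW, §3].

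Let $M$ be a metric space. Call a controlled map $q\colon M\to Z$ a *componentwise embedding* if, for every entourage $V$ of $Z$, the finite distances $d(x,y)$ with $(qx,qy)\in V$ are bounded. Let $\mathcal V$ be the class of all $Z$ such that $F(M)\simeq0$ for every $M$ admitting a componentwise embedding into $Z$.

If $Z$ is semi-bounded, so is every such $M$. Hence $Z\in\mathcal V$.

Now let $Z$ decompose over $\mathcal V$, and let $q\colon M\to Z$ be a componentwise embedding. Given $k$, decompose $Z$ for an entourage $V$ containing $(q\times q)(\{d\le2k\})$. For fixed $i$, the sets $M_{ia}=N_k(q^{-1}Z_{ia})$ are pairwise disjoint. Complete them by singletons to a partition $Q_{k,i}$ of $M$. These $n+1$ partitions are $k$-padded.

Let $Q$ refine $Q_{k,i}$. Then $M^Q$ is the coarsely disjoint union of a discrete space and the metric space $M'=(\bigcup_aM_{ia})^Q$. Move each point of $M_{ia}$ by at most $k$ into $q^{-1}Z_{ia}$, and then apply $q$. The first operation changes $d$-distances by at most $2k$, so the composite is a componentwise embedding $M'\to\coprod_aZ_{ia}$. Hence $F(M^Q)\simeq0$, and Proposition 3 gives $F(M)\simeq0$.

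So $\mathcal V$ is closed under decomposition, and it contains all spaces of weak finite decomposition complexity. Apply this to the identity maps of the spaces $X_U$ and use (A4). ∎

### (b) Scalings

Let $X_k$ be $X$ with the coarse structure pulled back along $s^k$. The bornology remains compatible, since $s^k$ is proper and preserves bounded sets. These coarse structures increase with $k$. Their union is countably generated, so it defines a metric space $X_\infty$.

Let $n=\dim X$. The open vertex stars form a uniformly bounded cover of $X$ of multiplicity at most $n+1$. Every point has a barycentric coordinate of size at least $1/(n+1)$. Inequality (4) holds in any simplicial complex, so every open ball of radius $\varepsilon=1/(2n+2)$ lies in a star.

For each entourage $V$ of $X_\infty$, the hypothesis on $s$ gives a $k$ with $(s^k\times s^k)(V)\subseteq\{\delta<\varepsilon\}$. Pull back the stars along $s^k$. The resulting cover is uniformly bounded in $X_\infty$ and has multiplicity at most $n+1$, and each $V[x]$ lies in a member. So $X_\infty$ has asymptotic dimension at most $n$. By (A4) and Corollary 5,
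$$\operatorname*{colim}_kF(X_k)\simeq F(X_\infty)\simeq0.$$

The morphisms $s^k\colon X_k\to X$ factor the canonical map
$$F(X)\longrightarrow\operatorname{colim}\big(F(X)\xrightarrow{F(s)}F(X)\xrightarrow{F(s)}\cdots\big)$$
through $\operatorname{colim}_kF(X_k)\simeq0$. This canonical map is an equivalence, because $F(s)\simeq\mathrm{id}$ by Lemma 6. Hence $F(X)\simeq0$. ∎
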